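\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\I}{i}
\DeclareMathOperator{\arcsinh}{arcsinh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Simplices as limit sets of Teichm\"uller geodesics]
{Simplices as limit sets of Teichm\"uller geodesics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lenzhen, Modami and Rafi proved that a Teichm\"uller geodesic ray can have a
simplex of any dimension as its limit set in the Thurston boundary. We give a
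short proof, based on the Schwarz lemma and the Baire category theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Teichm\"uller space $\calT(S)$ of a closed surface $S$ is the interior of a
ball whose boundary, constructed by Thurston, is the space $\PMF(S)$ of projective
measured foliations \cite{FLP}. Convergence to this boundary is defined by
hyperbolic lengths, while Teichm\"uller geodesics are defined by stretching flat
metrics. The \emph{limit set} of a geodesic ray, its set of accumulation points
in $\PMF(S)$, depends on how the two kinds of metric compare.

Masur \cite{Masur} proved that a ray converges if its vertical foliation is
uniquely ergodic, and also if all its regular vertical leaves are closed. Lenzhen
\cite{Len08} found the first ray that does not converge, on a surface made of two
slit tori. Rays with minimal vertical foliation that accumulate on an interval
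were constructed by Leininger, Lenzhen and Rafi \cite{LLR} and by Chaika, Masur
and Wolf \cite{CMW}, and rays that accumulate on a circle by Brock, Leininger,
Modami and Rafi \cite{BLMR}. Answering a question of Masur, Lenzhen, Modami and
Rafi showed that all higher dimensions occur. The purpose of this paper is to give
a simpler proof of their theorem.

\begin{theorem}[\cite{LMR}]\label{Thm:dim}
Let $d\geq 2$ and let $S$ be the closed surface of genus $d+1$. Some
Teichm\"uller geodesic ray in $\calT(S)$ has a $d$-dimensional simplex as its
limit set.
\end{theorem}

We use the same surfaces as \cite{LMR}. Fix $s>0$ and an open interval
$J\subset(0,1)$ such that every segment of length $s$ with slope in $J$ embeds in
$\RR^2/\ZZ^2$. Only finitely many rational slopes have to be avoided, and for
$s\leq1$ we can take $J=(0,1)$. Given $\theta=(\theta_0,\dots,\theta_d)\in J^{d+1}$,
take $d+1$ copies of $\RR^2/\ZZ^2$, indexed modulo $d+1$. Slit the $i$-th copy
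along the segment of length $s$ and slope $\theta_i$ centered at the origin, and
rotate it to make the slit vertical. Call the result $T_i$. Gluing the left side
of the slit in $T_i$ to the right side of the slit in $T_{i+1}$, for all $i$,
gives a translation surface of genus $d+1$ and hence a Teichm\"uller ray
$X_t(\theta)$, $t\geq0$. Let $\nu_i$ be the measured foliation of slope $\theta_i$
supported on $T_i$. These foliations have disjoint supports, so they span a
$d$-dimensional simplex $\Delta(\theta)\subset\PMF(S)$. Thus
Theorem~\ref{Thm:dim} follows from the next statement, which contains
\cite[Theorem 1.2]{LMR}.

\begin{theorem}\label{Thm:main}
For all $\theta$ in a dense $G_\delta$ subset of $J^{d+1}$, the slopes $\theta_i$
are irrational and the limit set of the ray $X_t(\theta)$ is exactly
$\Delta(\theta)$.
\end{theorem}

The idea is to look at rational slopes first. If $\theta_i=p_i/q_i$ in lowest
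terms, the vertical leaves are closed, and by Masur's theorem the ray converges to
the point of $\Delta(\theta)$ with weights $[q_0:\dots:q_d]$. The rational tuples
whose denominators are in any one prescribed ratio are dense. By Baire's theorem,
a generic ray therefore accumulates on all of $\Delta(\theta)$. To show that there
are no other limit points, we exhibit a curve of length $O(t)$ on $X_t(\theta)$
that passes through all the slits, and do surgery along it.

That the weights are governed by ratios of denominators is already the mechanism
of \cite{LMR}. There it is carried out by prescribing the growth of continued
fraction expansions and following the lengths and twisting of the short curves
along the ray. Our slopes are less explicit, but we need no continued fractions,
balanced times, twisting estimates or length formulas for pants decompositions.
We include a proof of the case of Masur's theorem that we use. Passing from
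rational to generic parameters by a category argument is a classical device, used
for billiards in \cite{KMS}, for example. The exclusion of other limit points
follows the plan of \cite[\S7]{Len08} and \cite[\S3.3]{LMR}, which is to compare a
curve crossing $\partial T_i$ with curves inside the tori. The difference is that
we need this comparison only up to a constant factor.

\section{Background}

\subsection*{Notation}
Curves are essential and simple, and $\NN=\{1,2,\dots\}$. We identify measured
foliations with measured laminations, and write $\I(\cdot,\cdot)$ for the
intersection number. The hyperbolic length of the geodesic representative of
$\gamma$ on $X$ is $\Hyp_X(\gamma)$. Along a ray we abbreviate the subscript $X_t$
to $t$. A term $O(1)$ is bounded as $t\to\infty$. The bound may depend on the ray
and on any curves that have been fixed.

\subsection*{The hyperbolic metric}
By the Schwarz lemma, a holomorphic map between hyperbolic Riemann surfaces does
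not increase the length of any path. The hyperbolic metric of a Euclidean disk of
radius $r$ has density $2/r$ at the center. That of the flat cylinder
$(0,W)\times\RR/c\ZZ$ has density
\begin{equation}\label{Eq:cyl}
\frac{\pi}{W\sin(\pi x/W)}
\end{equation}
at $(x,y)$. By the Collar lemma \cite[Theorem 4.1.1]{Buser}, disjoint simple closed
geodesics have disjoint collars, and the collar of a geodesic of length $\ell$ has
total width $2\arcsinh\big(1/\sinh(\ell/2)\big)$. For small $\ell$ this is at least
$2\log(1/\ell)$.

\subsection*{Extremal length}
The extremal length of a curve is
$\Ext_X(\gamma)=\sup_\rho \ell_\rho(\gamma)^2/\area_\rho(X)$, where $\rho$ runs over
the conformal metrics on $X$ and $\ell_\rho(\gamma)$ is the infimum of the
$\rho$-lengths in the homotopy class of $\gamma$. Maskit \cite{Maskit} showed that
\begin{equation}\label{Eq:Maskit}
\Ext_X(\gamma)\leq\tfrac12\Hyp_X(\gamma)\,e^{\Hyp_X(\gamma)/2}\leq e^{\Hyp_X(\gamma)}.
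\end{equation}

\subsection*{Band sums}
Let $a$ and $a'$ be disjoint, non-isotopic curves, and let $\tau$ be a simple arc
from $a$ to $a'$ whose interior misses both. A regular neighborhood of
$a\cup\tau\cup a'$ is a pair of pants bounded by copies of $a$ and $a'$ and by a
third curve $\delta$, the \emph{band sum}. It is homotopic to a loop that runs once
along each of $a$ and $a'$ and twice along $\tau$. Suppose that $\tau$ is a subarc
of a curve $\gamma$ in minimal position with $a$ and $a'$. Then for every
$X\in\calT(S)$,
\begin{equation}\label{Eq:band}
\Hyp_X(\delta)\leq\Hyp_X(a)+\Hyp_X(a')+2\Hyp_X(\gamma).
\end{equation}
Indeed, two multicurves in minimal position with no isotopic components can be
made geodesic by a single isotopy of the surface \cite[Chapter 2]{CB}. After this
is done for $a\cup a'$ and $\gamma$, the arc $\tau$ has length at most
$\Hyp_X(\gamma)$.

\subsection*{Thurston boundary}
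A sequence $X_k\in\calT(S)$ converges to $[\mu]\in\PMF(S)$ if there are positive
numbers $\varepsilon_k\to0$ such that
\begin{equation}\label{Eq:conv}
\varepsilon_k\Hyp_{X_k}(\gamma)\to\I(\mu,\gamma)
\end{equation}
for every curve $\gamma$. The space $\calT(S)\cup\PMF(S)$ is a closed ball
\cite{FLP}, and we fix a metric $\dist$ that induces its topology.

We recall the standard fact that a limit point $[\mu]$ of a Teichm\"uller ray with
vertical foliation $\nu$ satisfies
\begin{equation}\label{Eq:zero}
\I(\mu,\nu)=0
\end{equation}
(see \cite[\S3]{Len25}, for instance). The reason is that \eqref{Eq:conv} remains
true when $\gamma$ is a measured lamination \cite{Bonahon}, and
$\Hyp_t(\nu)^2\leq2\pi|\chi(S)|\Ext_t(\nu)=2\pi|\chi(S)|e^{-2t}\Ext_0(\nu)$ is
bounded.

\section{The geodesic rays and their limit sets}

We fix notation in \S\ref{Sec:setup}, prove one length estimate for rational
slopes and one for irrational slopes in \S\ref{Sec:length}, and deduce
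Theorem~\ref{Thm:main} in \S\ref{Sec:limit}.

\subsection{Setup of the surfaces}\label{Sec:setup}

Changing $\theta$ only turns the slits inside the square tori. We may therefore
mark all our surfaces by one surface $S$, in such a way that
$X_t(\theta)\in\calT(S)$ depends continuously on $\theta$. The slit tori correspond
to fixed one-holed tori in $S$, still denoted by $T_i$, with fixed identifications
$H_1(T_i)=\ZZ^2$. Let $\beta_i=\partial T_i$. The complement $P$ of these tori is a
sphere with $d+1$ holes, and corresponds to a regular neighborhood of the union of
the slits.

As on any one-holed torus, the measured laminations in the interior of $T_i$ have
a continuous homogeneous parametrization $u\mapsto\lambda_i(u)$ by $\RR^2/\pm1$.
For a primitive integer vector $u$, the lamination $\lambda_i(u)$ is the curve with
homology class $\pm u$, and in general
$\I(\lambda_i(u),\lambda_i(u'))=|\det(u,u')|$. We normalize
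\[
\nu_i=\nu_i(\theta)=\lambda_i(1,\theta_i).
\]
The vertical foliation of $X_0(\theta)$ is a combination of the $\nu_i$ with
positive coefficients.

We scale the flat metric of $X_t=X_t(\theta)$ so that the Teichm\"uller map
$X_0\to X_t$ is
\[
(x,y)\mapsto(e^{2t}x,y).
\]
With this scaling the slits do not change with $t$, and each torus has area
$e^{2t}$.

\subsection{Length estimates}\label{Sec:length}

The first lemma is a special case of a theorem of Masur \cite{Masur}.

\begin{lemma}\label{Lem:rational}
Suppose that $\theta_i=p_i/q_i$ in lowest terms, with $q_i>0$, for every $i$. Then
$X_t(\theta)$ converges to $\big[\sum_i q_i\nu_i\big]$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\alpha_i$ be the curve $\lambda_i(q_i,p_i)=q_i\nu_i$. It suffices to show that
for every curve $\gamma$,
\begin{equation}\label{Eq:rational}
\Hyp_t(\gamma)=4t\sum_i\I(\gamma,\alpha_i)+O(1).
\end{equation}
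The singular vertical leaves form a compact graph $\Gamma$. Its complement in
$X_t$ consists of $d+1$ flat cylinders $(0,W_i)\times\RR/c_i\ZZ$ with core curves
$\alpha_i$, where $c_i$ is constant and $W_i=e^{2t}/c_i$. By \eqref{Eq:cyl} and the
Schwarz lemma, $\Hyp_t(\alpha_i)\leq\pi c_i^2e^{-2t}$. So the collar of $\alpha_i$
has width at least $4t-O(1)$, which gives the lower bound in \eqref{Eq:rational}.

For the upper bound, fix a small $\eta>0$ and let $V$ be the $2\eta$-neighborhood
of $\Gamma$ in $X_0$. The marked surface $X_t$ is obtained from $X_0$ by lengthening
the middle of each cylinder, which leaves $V$ untouched. Hence $\gamma$ is
represented in $X_t$ by finitely many arcs in $V$ that do not depend on $t$, together
with $\I(\gamma,\alpha_i)$ horizontal segments $\eta\leq x\leq W_i-\eta$ in the
$i$-th cylinder, for each $i$. The arcs have bounded hyperbolic length, by the
Schwarz lemma for $V\subset X_t$. By \eqref{Eq:cyl}, each segment has hyperbolic
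length at most
\[
\int_\eta^{W_i-\eta}\frac{\pi\,dx}{W_i\sin(\pi x/W_i)}
=2\log\cot\frac{\pi\eta}{2W_i}=4t+O(1).\qedhere
\]
\end{proof}

Now suppose that all the $\theta_i$ are irrational. In $X_t$, the torus $T_i$ is the
quotient by a lattice $\Lambda_i(t)$ of the plane with a vertical slit of length $s$
centered at each lattice point. The lattice has covolume $e^{2t}$ and contains no
nonzero vertical vector. Let $v_i(t)$ be a shortest nonzero vector of
$\Lambda_i(t)$, chosen to point to the right. Then
\begin{equation}\label{Eq:short}
|v_i(t)|\leq2e^t\qquad\text{and}\qquad |v_i(t)|\to\infty.
\end{equation}
The inequality is Minkowski's theorem. The limit holds because the stretching
shortens no vector, while each of the finitely many nonzero vectors of
$\Lambda_i(0)$ in a given disk eventually leaves that disk.

Take $t$ so large that $|v_i(t)|>4s$ for all $i$. Let $z$ be a point of the segment
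$[0,v_i(t)]$, at distance $r$ from the nearer endpoint. Since $v_i(t)$ is shortest,
\begin{equation}\label{Eq:far}
|z-u|\geq|v_i(t)|-r\geq\max\{r,2s\}
\quad\text{for every other lattice point $u$.}
\end{equation}
So the segment meets the slits only at its endpoints. It projects to a simple
straight arc in $T_i$, from the midpoint of the right side of the slit to the
midpoint of the left side. By the gluing rule, these $d+1$ arcs join up to form a
simple closed curve, which we call $\gamma_t$.

\begin{lemma}\label{Lem:irrational}
Suppose that all the $\theta_i$ are irrational. Then
\begin{enumerate}[\upshape(i)]
\item $\Hyp_t(\gamma)=O(1)$ for every curve $\gamma\subset P$, including the
curves $\beta_i$;
\item $\Hyp_t(a)\geq2t-O(1)$ for every non-peripheral curve $a\subset T_i$;
\item $\Hyp_t(\gamma_t)\leq8(d+1)t+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The open disks of radius $2s$ about the midpoints of the slits glue up to a
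hyperbolic Riemann surface $N\subset X_t$ isotopic to $P$. Neither $N$ nor its
marking depends on $t$, so (i) follows from the Schwarz lemma.

(ii) Let $h>0$ be the absolute value of the period of the closed form $dx$ along
$a$ in $X_0$. In $X_t$, every loop homotopic to $a$ has flat length at least
$e^{2t}h$, and the flat area is $(d+1)e^{2t}$. Hence
$\Ext_t(a)\geq e^{2t}h^2/(d+1)$. Now apply \eqref{Eq:Maskit}.

(iii) Cut each of the $d+1$ segments of $\gamma_t$ in half, and parametrize each half
by $r\in[0,|v_i(t)|/2]$ as above. The part $r\leq s$ is homotopic, relative to its
endpoints, to a horizontal radius of the circle of radius $s$ followed by an arc of
that circle. These radii and circles are fixed in $N$, so the new path has
bounded hyperbolic length. If $r\geq s$, then by \eqref{Eq:far} the open disk of
radius $r/2$ about $z$ misses all the slits, and so maps holomorphically to $X_t$.
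The density of the hyperbolic metric of $X_t$ at $z$ is therefore at most $4/r$. By
\eqref{Eq:short}, each of the $2(d+1)$ halves contributes at most
\[
O(1)+\int_s^{e^t}\frac{4\,dr}{r}=4t+O(1).\qedhere
\]
\end{proof}

\subsection{The limit set}\label{Sec:limit}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
We prove the two inclusions separately.

\medskip\noindent
\emph{For generic $\theta$, the limit set contains $\Delta(\theta)$.}
For $w\in\NN^{d+1}$ and $n\in\NN$, put
$F_w(\theta)=\big[\sum_iw_i\nu_i(\theta)\big]\in\Delta(\theta)$ and
\[
U_{w,n}=\Big\{\theta\in J^{d+1}\;\Big|\;
\dist\big(X_t(\theta),F_w(\theta)\big)<\tfrac1n\ \text{ for some }t>n\Big\}.
\]
This set is open, because $X_t(\theta)$ and $F_w(\theta)$ are continuous in $\theta$.
To see that it is dense, let $m=2w_0\cdots w_d$ and consider the points of $J^{d+1}$
of the form
\[
\theta=\left(\frac{k_0m+1}{w_0m^j},\dots,\frac{k_dm+1}{w_dm^j}\right),
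\qquad k_0,\dots,k_d\in\ZZ,\quad j\in\NN.
\]
They are dense, since $j$ can be arbitrarily large. The fractions are in lowest
terms, since every prime factor of a denominator divides $m$. So for such $\theta$,
Lemma~\ref{Lem:rational} gives $X_t(\theta)\to F_w(\theta)$, and hence
$\theta\in U_{w,n}$.

By Baire's theorem, the tuples that lie in every $U_{w,n}$ and have no rational
coordinate form a dense $G_\delta$ set. For $\theta$ in this set, the limit set
contains $F_w(\theta)$ for every $w$. These points are dense in $\Delta(\theta)$ and
the limit set is closed, so it contains $\Delta(\theta)$.

\medskip\noindent
\emph{If all the $\theta_i$ are irrational, the limit set is contained in
$\Delta(\theta)$.}
Suppose that $t_k\to\infty$ and $X_{t_k}\to[\mu]$, with scaling factors
$\varepsilon_k$ as in \eqref{Eq:conv}. By Lemma~\ref{Lem:irrational}(i), $\mu$ has
zero intersection number with every curve in $P$. It is therefore a sum of multiples
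of the $\beta_i$ and of laminations $\lambda_i(u_i)$. By \eqref{Eq:zero}, $u_i$ is a
multiple of $(1,\theta_i)$. Thus
\[
\mu=\sum_i(m_i\nu_i+b_i\beta_i),\qquad m_i,b_i\geq0.
\]
We fix $i$ and show that $b_i=0$.

Let $0<\eta<1/s$, and use Dirichlet's theorem to choose coprime integers $p,q$ with
$|q\theta_i-p|<\eta$. In the square torus, the closed geodesics of class $(q,p)$ that
meet the slit cover an area of at most $s\eta<1$. So one of them misses the slit,
and gives a straight closed curve $a\subset T_i$ with $\I(\nu_i,a)<\eta$. Choose
$a'\subset T_{i+1}$ in the same way. Then
\begin{equation}\label{Eq:small}
\I(\mu,a)+\I(\mu,a')\leq(m_i+m_{i+1})\,\eta.
\end{equation}

View $\gamma_t$ in the fixed flat surface $X_0$. There, each of its segments has
length at least $1$ and, by \eqref{Eq:short}, horizontal component at most $2e^{-t}$.
So the directions of these segments tend to the vertical. Since $a$ and $a'$ are not
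vertical, for large $t$ the curve $\gamma_t$ crosses both, at angles bounded away
from zero. All its crossings with $a$ have the same sign, and likewise for $a'$, so
it is in minimal position with both curves. Let $\tau_t$ be the arc of $\gamma_t$ from
its last crossing with $a$ in $T_i$ to its first crossing with $a'$ in $T_{i+1}$. Let
$\delta_t$ be the band sum of $a$ and $a'$ along $\tau_t$. By \eqref{Eq:band} and parts
(iii) and (ii) of Lemma~\ref{Lem:irrational},
\begin{equation}\label{Eq:delta}
\begin{aligned}
\Hyp_t(\delta_t)&\leq\Hyp_t(a)+\Hyp_t(a')+16(d+1)t+O(1)\\
&\leq(4d+5)\big(\Hyp_t(a)+\Hyp_t(a')\big)+O(1).
\end{aligned}
\end{equation}

In the square torus, a line that makes an angle $\varphi$ with a closed geodesic
meets it at intervals of length at most $1/\sin\varphi$. Hence the arcs $\tau_t$, and
with them the curves $\delta_t$, have bounded flat length in $X_0$. So the $\delta_t$
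lie in finitely many homotopy classes, and after passing to a subsequence we may
assume that $\delta_{t_k}=\delta$ does not depend on $k$. The homology class
$\pm[a]\pm[a']$ of $\delta$ has a nonzero component on each side of the separating
curve $\beta_i$, so $\I(\beta_i,\delta)\geq1$. Now put $t=t_k$ in \eqref{Eq:delta},
multiply by $\varepsilon_k$ and let $k\to\infty$. Together with \eqref{Eq:small}, this
gives
\[
b_i\leq\I(\mu,\delta)\leq(4d+5)(m_i+m_{i+1})\,\eta.
\]
Since $\eta$ can be arbitrarily small, $b_i=0$. Hence $[\mu]\in\Delta(\theta)$.
\end{proof}

\end{document}
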